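\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Nt}{N_{\mathrm t}}
\newcommand{\Nr}{N_{\mathrm r}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\mb}{\mathbf}
\newcommand{\bx}{\mathbf x}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bk}{\boldsymbol\kappa}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp Capacity Bounds for One-Bit Quantized MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Receivers with one-bit analog-to-digital converters (ADCs) can afford many antennas, but their capacity is known only in special cases. This paper treats the flat fading multiple-input multiple-output (MIMO) channel with $\Nt$ transmit antennas, $\Nr>\Nt$ receive antennas, one-bit ADCs and channel knowledge at both ends. Mo and Heath placed the capacity at infinite signal-to-noise ratio (SNR) between $\log K$ and $\log(K+1)$, where $K$ counts the noiseless sign patterns. We show that the limit of the capacity can be larger by $\log(\Nr/\Nt)-O(1)$ bits, and we find the optimal bounds up to absolute constants. Over channels in general position, the largest limit is within $1.09$ bits of $\log\sum_{k\le 2\Nt}\binom{2\Nr}{k}$. The smallest is $\log(\Nr\log\Nr)+O(1)$ for $\Nt=1$ and $\log K+O(0.95^{\Nt})$ otherwise, and Rayleigh channels attain these values. At finite SNR, we give an upper bound for every channel. We also determine the average capacity of the Rayleigh channel within $O(\Nt)$ bits, uniformly in the SNR and in both array sizes.
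\end{abstract}

\section{Introduction}

Wideband receivers with many antennas spend much of their power on analog-to-digital conversion. One-bit ADCs remove most of this cost, at the price of a nonlinear channel whose capacity is hard to compute. Two basic questions are how much information a large one-bit array can receive when transmit power is plentiful, and how much power it takes to get there.

The capacity of the real scalar channel was found in \cite{Singh}, and that of the channel with one receive antenna in \cite{Mo}. The MIMO channel at low SNR was analyzed in \cite{Mezghani}. These results do not cover large receive arrays at medium or high SNR.

Our starting point is the infinite SNR analysis of Mo and Heath. Put $n=2\Nr$, $d=2\Nt$ and
\begin{equation}
K=K(\Nr,\Nt)=2\sum_{k=0}^{d-1}\binom{n-1}{k},\qquad
L=\sum_{k=0}^{d}\binom nk=K+\binom{n-1}{d}.
\end{equation}
For $\Nr>\Nt$ and a channel in general position, \cite[Propositions 2 and 3]{Mo} state that the infinite SNR capacity satisfies
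\begin{equation}\label{eq:MH}
\log K\le \Cb\le\log(K+1).
\end{equation}
The proof removes the noise and counts the regions cut out by the ADC thresholds. Such counts have since been applied to receivers with analog combining \cite{Khalili,Bernardo}. The bounds \eqref{eq:MH} are correct for the noiseless channel, and they are used in \cite{Mo} as the high SNR limit of the noisy one. The two quantities, however, differ. A transmitter with a large power budget may still send weak symbols, and the noise then acts as a dither that reveals their amplitude.

This effect is visible in the work of Yang and Combes \cite{Yang}. For a real Rayleigh channel with a fixed peak SNR and a fixed number of inputs, they found the capacity as the number of outputs tends to infinity. Their expression does not saturate with the SNR when there are two or more real inputs, so it does not describe a fixed array at high SNR.

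Related bounds appear in the literature on regret in binary regression. The object studied there is the Shtarkov sum \cite{Shtarkov}, whose logarithm is an upper bound on capacity. For the logistic model, Drmota \emph{et al.}\ found the leading term $d\log(n/d)$ for unbounded weights \cite{Drmota1}. Chardon, Pathak and Zhivotovskiy proved that the sum is at most $L$, with matching leading constants when $d$ divides $n$ and $n/d\to\infty$ \cite{Chardon}. Their upper bound argument applies unchanged here. Drmota, Jacquet and Szpankowski \cite{Drmota2} treated real random designs, including the probit model. For fixed $d$ and inputs of norm $1\le R\le n/\log^{4.5}n$, they obtained the regret $\frac d2\log n+\max\{0,\frac{d-2}2\}\log R+O(\log\log n)$. Regret bounds do not give achievable rates, and the last result stops short of the SNR at which the capacity saturates.

This paper makes the following contributions.
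\begin{itemize}
\item We replace \eqref{eq:MH} by bounds on the limit of the capacity that are optimal up to absolute constants for all $\Nr>\Nt$ (Theorem~\ref{thm:main}). In particular, some channels achieve $\log L-1.09$ bits.
\item We show that every single-input multiple-output (SIMO) channel in general position achieves $\log(\Nr\log\Nr)-O(1)$ bits. The upper bound in \eqref{eq:MH} therefore fails for all such channels once $\Nr$ is large.
\item We prove that for Rayleigh channels with $\Nt\ge2$, the value $\log K$ is accurate up to an error that is exponentially small in $\Nt$, uniformly in $\Nr$.
\item We give an upper bound for every channel at finite SNR, and we find the average Rayleigh capacity within $O(\Nt)$ bits for all $\Nr\ge\Nt$ and all SNRs. The leading terms agree with \cite{Yang,Drmota2} in the regimes treated there.
\end{itemize}

Section II describes the model. Section III treats infinite SNR, and Section IV gives the upper bound at finite SNR. Section V analyzes the Rayleigh channel, and Section VI concludes. Technical estimates are proved in the appendices.

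\emph{Notation}: $\log$ has base $2$, and $\alpha=\Nr/\Nt=n/d$. The standard normal density and distribution function are $\phi$ and $\Phi$. The letter $c$ denotes a positive absolute constant that may change between occurrences. All constants in $O(\cdot)$ are absolute, and we do not optimize them. A subscript $\cI$ selects the rows in the set $\cI$, and $\Sigma_k$ is the $k$th elementary symmetric polynomial.

\section{System Model}

As in \cite{Mo}, the receiver observes the signs of the real and imaginary parts of $\bH\bx+\mb n$. Here $\bH\in\mathbb C^{\Nr\times\Nt}$ is known at both ends and $\mb n\sim\mathcal{CN}(\mb 0,\mb I)$. We identify $\mathbb C^m$ with $\R^{2m}$ and write
\begin{equation}
\br=\mathrm{sgn}(\bA\bx+\mb z),\qquad
\bA=\sqrt2\begin{bmatrix}\mathrm{Re}\,\bH&-\mathrm{Im}\,\bH\\ \mathrm{Im}\,\bH&\mathrm{Re}\,\bH\end{bmatrix},\qquad \mb z\sim\mathcal N(\mb 0,\mb I_n).
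\end{equation}
If $\ba_i^T$ are the rows of $\bA$, then $p(\br|\bx)=\prod_i\Phi(r_i\ba_i^T\bx)$. The capacity and the infinite SNR capacity are
\begin{equation}
C(\bH,P)=\sup_{\E\|\bx\|^2\le P}I(\bx;\br),\qquad \Cb(\bH)=\lim_{P\to\infty}C(\bH,P).
\end{equation}
Thus $\Cb(\bH)$ is at least the mutual information of any finite constellation. For $\Nr\ge\Nt$, the channel is \emph{in general position} if any $d$ rows of $\bA$ are linearly independent. A \emph{Rayleigh} channel has independent $\mathcal{CN}(0,1)$ entries. It is almost surely in general position, since no $d\times d$ minor of $\bA$ is the zero polynomial.

We use two classical counts \cite{Cover,Buck}. In $\R^d$, $n$ hyperplanes through the origin in general position form exactly $K$ regions, and any $n$ affine hyperplanes form at most $L$ regions. For $\alpha\ge1$,
\begin{equation}\label{eq:K}
\alpha^{d-1}\le\binom n{d-1}\le K\le 2^{O(d)}\alpha^{d-1}.
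\end{equation}

Define
\[
\lambda(t)=\frac{\phi(t)}{\Phi(t)},\qquad \kappa(t)=-\lambda'(t)=\lambda(t)\big(\lambda(t)+t\big),\qquad \xi(t)=\frac{\phi(t)^2}{\Phi(t)\Phi(-t)}.
\]
Then $\kappa>0$, and the standard estimates of the Mills ratio give
\begin{equation}\label{eq:mills}
\lambda(t)\le|t|+1,\qquad \frac1{\lambda(t)+t}=O(1+|t|),\qquad \xi(t)=O(e^{-t^2/4}).
\end{equation}

The next lemma is standard; see, e.g., \cite{Gallager}. In it, $\beta(\bx,\bx')=\sum_{\br}\sqrt{p(\br|\bx)p(\br|\bx')}$.

\begin{lemma}\label{lem:info}
(a) If $p(\br|\bx)\le2^{g(\bx)}q(\br)$ for all $\bx$ and $\br$, then $I(\bx;\br)\le\E g(\bx)+\log\sum_{\br}q(\br)$.

(b) If $\bx'$ is an independent copy of $\bx$, then $I(\bx;\br)\ge-\log\E\beta(\bx,\bx')$.
\end{lemma}
\begin{IEEEproof}
For (a), $I(\bx;\br)$ is at most the mean divergence of $p(\cdot|\bx)$ from $q/\sum q$. For (b), let $p(\br)$ be the output distribution. By the Jensen and Cauchy--Schwarz inequalities,
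\[
-\tfrac12I(\bx;\br)\le\log\sum_{\br}\sqrt{p(\br)}\;\E\sqrt{p(\br|\bx)}\le\tfrac12\log\E\beta(\bx,\bx').
\]
\end{IEEEproof}

For $\cB\subset\R^d$, the Shtarkov sum is $S(\cB)=\sum_{\br}\sup_{\bx\in\cB}p(\br|\bx)$. Lemma~\ref{lem:info}(a) gives $\Cb\le\log S(\R^d)$. For fixed $\mb z$, the hyperplanes $\ba_i^T\bx+z_i=0$ cut $\R^d$ into open cells, each labeled by its sign vector. Since $p(\br|\bx)$ is the probability that $\bx$ lies in the cell labeled $\br$,
\begin{equation}\label{eq:cells}
S(\cB)\le\E_{\mb z}\big[\text{number of cells that meet }\cB\big].
\end{equation}
This is the argument of \cite{Chardon}.

\section{Capacity at Infinite SNR}

We begin with the SIMO channel and then turn to the MIMO channel.

\subsection{SIMO Channel}

\begin{proposition}\label{prop:simo}
If $\Nt=1$, $\Nr\ge2$ and the channel is in general position, then $\Cb\ge\log(\Nr\log\Nr)-O(1)$.
\end{proposition}
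\begin{IEEEproof}
Changing the sign of a row of $\bA$ only relabels the output. We may therefore assume that $\ba_i^T\mb e>0$ for all $i$ and some unit vector $\mb e$. Put $p_i=\Phi(\ba_i^T\bx)$, $m_i=\min\{p_i,1-p_i\}$ and
\[
W(\bx)=\sum_i m_i,\qquad F(\bx)=\sum_ip_i .
\]
The mean number $W$ of flipped bits will serve as an amplitude, and $F$ as a phase.

A ray from the origin is orthogonal to at most one row. Along it, $W$ therefore decreases strictly from $n/2$ to a limit of at most $1/2$. For $1\le k\le n/4$, the set $\{W=k\}$ is thus a continuous closed curve that meets each ray once. On this curve, $F=n-k$ in direction $\mb e$ and $F=k$ in direction $-\mb e$, so $F$ takes every value in $[n/4,3n/4]$. For all integers $1\le l\le\sqrt n/2$ and $0\le j\le n/(2l)$, choose one symbol with
\[
W=l^2,\qquad F=n/4+jl .
\]
The number of symbols is $T\ge\sum_l n/(2l)\ge c\,n\log n$.

For two symbols $\bx,\bx'$, let
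\[
\delta_i^2=\big(\sqrt{p_i}-\sqrt{p_i'}\big)^2+\big(\sqrt{1-p_i}-\sqrt{1-p_i'}\big)^2,\qquad \Delta^2=\sum_i\delta_i^2 .
\]
Then $\beta(\bx,\bx')=\prod_i(1-\delta_i^2/2)\le e^{-\Delta^2/2}$. Also $|\sqrt{m_i}-\sqrt{m_i'}|\le\delta_i$ and $|p_i-p_i'|\le2\delta_i\sqrt{m_i'}+\delta_i^2$. The triangle and Cauchy--Schwarz inequalities give
\[
|l-l'|\le\Delta,\qquad |F-F'|\le2\Delta l'+\Delta^2 .
\]
Fix $\bx$ and an integer $t\ge1$. If $\Delta\le t$, there are at most $3t$ choices of $l'$, and for each of them at most $7t^2$ choices of $j'$. Hence
\[
\sum_{\bx'}\beta(\bx,\bx')\le\sum_{t\ge1}21t^3e^{-(t-1)^2/2}=O(1).
\]
With equiprobable symbols, Lemma~\ref{lem:info}(b) gives $\Cb\ge\log T-O(1)$.
\end{IEEEproof}

Since $K(\Nr,1)=4\Nr$, the gain over \eqref{eq:MH} is at least $\log\log\Nr-O(1)$ bits, whatever the channel gains are.

\subsection{MIMO Channel}

When the receive antennas have very different gains, the amplitude carries much more information.

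\begin{proposition}\label{prop:mimo}
Let $\Nr>\Nt$. Every channel satisfies $\Cb\le\log L$, and some channel in general position satisfies $\Cb\ge\log L-1.09$.
\end{proposition}
\begin{IEEEproof}
The upper bound follows from \eqref{eq:cells}.

For the lower bound, take $\mb G$ in general position and put $\bH=\diag(\epsilon,\epsilon^2,\dots,\epsilon^{\Nr})\mb G$. Let $\mathcal R_j$ be the set of sign patterns of the regions formed by the first $j$ antennas of $\mb G$. It has $K_j=K(j,\Nt)$ elements. Let $\mathcal R_0$ consist of the empty pattern, so that $K_0=1$. For each $0\le j\le\Nr$ and each pattern in $\mathcal R_j$, choose a point $\mb u$ of the corresponding region and use the symbol $\epsilon^{-j-1/2}\mb u$. Send these $T=\sum_jK_j$ symbols with equal probability.

As $\epsilon\to0$, the first $j$ antennas become noiseless and the others see only noise. In the limiting channel, the output is the chosen pattern followed by $\Nr-j$ independent uniform quaternary symbols. Let $J$ be the level sent, and let $J^*$ be the largest $l$ for which the first $l$ outputs lie in $\mathcal R_l$. Every prefix of a pattern in $\mathcal R_l$ is again the pattern of a region. Therefore
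\[
p(\br|\bx)=4^{J-\Nr},\qquad p(\br)=\frac1T\sum_{j\le J^*}4^{j-\Nr}\le\frac4{3T}\,4^{J^*-\Nr}.
\]
For $j<l$, the probability that $J=j$ and $J^*\ge l$ is $K_l4^{j-l}/T$. Summing over $j$ and $l$ gives $\E[J^*-J]\le1/3$. Thus
\[
I(\bx;\br)\ge\log T-\log\tfrac43-2\,\E[J^*-J]>\log T-1.082 .
\]
Finally, let $k_m=\sum_{k<d}\binom{m-1}k$, which increases with $m$. Pascal's rule gives
\[
L=1+\sum_{m=1}^nk_m\le1+\sum_{j=1}^{\Nr}2k_{2j}=T.
\]
Mutual information is continuous in the transition probabilities, so a small $\epsilon>0$ proves the claim.
\end{IEEEproof}

For $\Nt=1$ we have $L=2\Nr^2+\Nr+1$, so the coefficient of $\log\Nr$ doubles. The upper bound in \eqref{eq:MH} already fails for $\Nr=4$, because $\log37-1.09>\log17$.

We can now state the optimal form of \eqref{eq:MH}.

\begin{theorem}\label{thm:main}
Let $\Nr>\Nt$, and let $\bH$ range over the channels in general position. Then
\begin{equation}
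\log L-1.09\le\sup_{\bH}\Cb(\bH)\le\log L,
\end{equation}
and
\begin{equation}\label{eq:inf}
\inf_{\bH}\Cb(\bH)=\begin{cases}\log(\Nr\log\Nr)+O(1),&\Nt=1,\\ \log K+O(0.95^{\Nt}),&\Nt\ge2.\end{cases}
\end{equation}
The mean of $\Cb(\bH)$ over Rayleigh channels also satisfies \eqref{eq:inf}.
\end{theorem}
\begin{IEEEproof}
The first claim is Proposition~\ref{prop:mimo}. As in \cite{Mo}, sending one strong symbol from each region gives $\Cb\ge\log K$. This and Proposition~\ref{prop:simo} are the lower bounds in \eqref{eq:inf}. The matching upper bounds on the Rayleigh mean are Propositions~\ref{prop:all} and~\ref{prop:inf} below.
\end{IEEEproof}

We have $\binom{n-1}d=(\alpha-1)\binom{n-1}{d-1}$, and $2\binom{n-1}{d-1}\le K\le3\binom{n-1}{d-1}$ when $\alpha\ge4$. Hence $\log(L/K)=\log\alpha+O(1)$. So for large $\alpha$, the infinite SNR capacity is far from being determined by the two array sizes.

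\section{Upper Bound at Finite SNR}

Let $\mb h_j^*$ be the $j$th row of $\bH$, and let $\gamma_j=P\|\mb h_j\|^2/\Nt$ be the SNR of antenna $j$ under isotropic signaling.

\begin{proposition}\label{prop:finite}
For every $\bH$ and $P>0$,
\begin{equation}\label{eq:finite}
C(\bH,P)\le\Nt\log\Big(1+\frac1{\Nt}\sum_{j=1}^{\Nr}\min\{\gamma_j,\sqrt{\gamma_j}\}\Big)+O(\Nt).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Rescale $\bx$ and $\bA$ so that the constraint is $\E\|\bx\|^2\le d$. Both rows of antenna $j$ then have squared norm $\gamma_j$. Put
\[
T=\sum_i\min\{\|\ba_i\|^2,\|\ba_i\|\},\qquad \sigma^2=1+T/d .
\]
Give the receiver the additional observation $\mb y\sim\mathcal N(\sigma\bx,\mb I_d)$, and let
\[
q(\br,\mb y)=\max_{\bx}\;p(\br|\bx)\,p(\mb y|\bx)\,e^{-\|\bx\|^2/2},\qquad Z=\sum_{\br}\int q(\br,\mb y)\,d\mb y .
\]
Lemma~\ref{lem:info}(a), which holds equally for densities, gives $C(\bH,P)\le\log Z+O(d)$.

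The maximizer $\bx$ solves $\sigma\mb y=(1+\sigma^2)\bx-\nabla\ln p(\br|\bx)$. The right side is the gradient of a strongly convex function, so we may change variables from $\mb y$ to $\bx$. With $\bx\sim\mathcal N(\mb 0,\mb I_d)$ and $\mb G_\cI=\bA_\cI\bA_\cI^T$,
\begin{align*}
\sigma^dZ&\overset{(a)}\le\E\sum_{\br}p(\br|\bx)\det\Big((1+\sigma^2)\mb I+\sum_i\kappa(r_i\ba_i^T\bx)\ba_i\ba_i^T\Big)\\
&\overset{(b)}=\sum_{|\cI|\le d}(1+\sigma^2)^{d-|\cI|}\det\mb G_\cI\;\E\prod_{i\in\cI}\xi(\ba_i^T\bx)\\
&\overset{(c)}\le2^{O(d)}\sum_{|\cI|\le d}(1+\sigma^2)^{d-|\cI|}\frac{\det\mb G_\cI}{\sqrt{\det(\mb I+\mb G_\cI/2)}}\\
&\overset{(d)}\le2^{O(d)}\sum_{k=0}^d(1+\sigma^2)^{d-k}\frac{T^k}{k!}\;\le\;2^{O(d)}\sigma^{2d}.
\end{align*}
Step (a) uses $p(\mb y|\bx)\le(2\pi)^{-d/2}$. Step (b) uses the Cauchy--Binet formula and $\sum_{r=\pm1}\Phi(rt)\kappa(rt)=\xi(t)$. Step (c) uses \eqref{eq:mills}. For (d), the eigenvalues of $\mb G_\cI$ majorize its diagonal \cite{Horn}, and $\ln u-\frac12\ln(1+u/2)$ is concave. The fraction in (c) is therefore at most $\prod_{i\in\cI}\sqrt2\min\{\|\ba_i\|^2,\|\ba_i\|\}$. We conclude that $\log Z\le\Nt\log\sigma^2+O(d)$, which is \eqref{eq:finite}.
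\end{IEEEproof}

An antenna with SNR $\gamma>1$ thus counts only as $\sqrt\gamma$. The bound grows logarithmically with $\Nr$, whereas that of \cite[Proposition 4]{Mo} grows linearly for Rayleigh channels. The input can be restricted to the row space of $\bH$. Hence the upper bounds of Propositions~\ref{prop:mimo} and~\ref{prop:finite} also hold with $\Nt$ replaced by the rank, which covers sparse millimeter wave channels.

\section{Rayleigh Channel}

In this section $\bH$ is a Rayleigh channel with $\Nr\ge\Nt$, and the power constraint applies to each realization. Define
\[
V(R)=1+\int_1^Ru^{\Nt-2}\,du,\qquad R\ge1 .
\]
For $\Nt=1$ we have $V(R)=1+\ln R$. For $\Nt\ge2$ we have $R^{\Nt-1}/\Nt\le V(R)\le R^{\Nt-1}$. In both cases $V(2R)\le2^{\Nt}V(R)$.

We bound the Shtarkov sum separately for weak, strong and intermediate inputs. Let $S^*(R_1,R_2)$ be the sum of $\max_{\bx}p(\br|\bx)$ over those $\br$ for which the maximum over $\R^d$ is attained at a point with $R_1<\|\bx\|<R_2$. The following lemma is proved in Appendices B--D.

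\begin{lemma}\label{lem:three}
(a) For $1\le R\le\alpha$, $\;\E S(\|\bx\|\le R)\le2^{O(d)}\alpha^{\Nt}V(R)$.

(b) For $R>0$, $\;\E S(\|\bx\|\ge R)\le K(1+d^3\alpha/R)$.

(c) For each $\Lambda\ge1$ there is a constant $b_\Lambda$ with the following property. If $\Nt\ge2$, $\max\{R_1,1\}\ge\alpha/\Lambda$ and $R_2\ge1$, then $\E S^*(R_1,R_2)\le b_\Lambda\,0.9^{\Nt}KR_2/\alpha$.
\end{lemma}

\subsection{Capacity at All SNRs}

\begin{proposition}\label{prop:all}
Let $0<P\le\infty$ and $R=\min\{\max\{\sqrt P,1\},\alpha\}$, where $C(\bH,\infty)=\Cb(\bH)$. Then
\begin{equation}
\E C(\bH,P)=\Nt\log\big(1+\alpha\min\{P,1\}\big)+\log V(R)+O(\Nt).
\end{equation}
\end{proposition}
\begin{IEEEproof}
\emph{Upper bound.} For $P\le1$, use Proposition~\ref{prop:finite}, Jensen's inequality and $\E\gamma_j=P$.

Now let $P\ge1$. Lemma~\ref{lem:three}(a), Lemma~\ref{lem:three}(b) at radius $\alpha$, and \eqref{eq:K} give
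\[
\E S(\|\bx\|\le R')\le2^{O(d)}\alpha^{\Nt}V(\min\{R',\alpha\}),\qquad 1\le R'\le\infty .
\]
This settles $P=\infty$. For finite $P$, let $J(\bx)$ be the least integer $j\ge0$ with $\|\bx\|\le2^j\sqrt P$. Markov's inequality gives $\E J\le4/3$. Apply Lemma~\ref{lem:info}(a) with $g=dJ$ and
\[
q(\br)=\sum_{j\ge0}2^{-dj}\sup_{\|\bx\|\le2^j\sqrt P}p(\br|\bx).
\]
Since $V(2^jR)\le2^{j\Nt}V(R)$, we have $\E\sum_{\br}q(\br)\le2^{O(d)}\alpha^{\Nt}V(R)$. Jensen's inequality completes the upper bound.

\emph{Lower bound.} The input will not depend on $\bH$. Each output bit contributes a factor of at most $1-(p_i-p_i')^2/2$ to $\beta$. The $\Nr$ in-phase rows of $\bA$ are independent $\mathcal N(\mb 0,\mb I_d)$ vectors. Lemma~\ref{lem:info}(b) and Jensen's inequality therefore give
\begin{equation}\label{eq:low}
\E C\ge-\log\E e^{-\Nr D(\bx,\bx')/2},\qquad D(\bx,\bx')=\E_{\ba}\big(\Phi(\ba^T\bx)-\Phi(\ba^T\bx')\big)^2,
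\end{equation}
where $\ba\sim\mathcal N(\mb 0,\mb I_d)$. With $\mb u=\bx/\sqrt{1+\|\bx\|^2}$, the formula for bivariate normal orthant probabilities gives
\begin{equation}\label{eq:arcsin}
2\pi D=\arcsin\|\mb u\|^2+\arcsin\|\mb u'\|^2-2\arcsin(\mb u^T\mb u').
\end{equation}

Suppose first that $P\le1$. The Taylor coefficients of $\arcsin$ are nonnegative, so $2\pi D\ge\|\mb u-\mb u'\|^2\ge\|\bx-\bx'\|^2/8$ on the unit ball. Take $\bx$ uniform on the ball of radius $\sqrt P$, whose volume is $(\pi P)^{\Nt}/\Nt!$. The expectation in \eqref{eq:low} is then at most $2^{O(d)}(\alpha P)^{-\Nt}$. Together with $C\ge0$, this proves the claim.

Now let $P\ge1$. Write $\bx=\rho\mb e$ and $\bx'=\rho'\mb e'$, with unit vectors $\mb e,\mb e'$ and $\frac12\le\rho\le\rho'$. Put $\chi=\|\mb e-\mb e'\|$. We claim that
\begin{equation}\label{eq:D}
D\ge c\big(\rho^{-1/2}-\rho'^{-1/2}\big)^2+c\min\{\rho\chi^2,\chi\}.
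\end{equation}
At $\chi=0$ we have $D=\E(\Phi(\rho'g)-\Phi(\rho g))^2$ with $g\sim\mathcal N(0,1)$. The event $\frac12\le\rho g\le1$ has probability at least $c/\rho$. On it, the difference is at least $c\min\{1,\rho'/\rho-1\}\ge c(1-\sqrt{\rho/\rho'})$. This gives the first term. Next, $\tau=\|\mb u\|\|\mb u'\|$ satisfies $\tau\ge1/5$ and $1-\tau\le\rho^{-2}$. By \eqref{eq:arcsin}, the angle adds to $D$ the amount
\[
\frac1\pi\int_{\tau(1-\chi^2/2)}^{\tau}\frac{dv}{\sqrt{1-v^2}}\ge\frac{c\chi^2}{\sqrt{\rho^{-2}+\chi^2}},
\]
which gives the second term.

Choose the direction uniformly on the sphere, independently of the radius. Then $\Pr[\chi\le t]\le2^{O(d)}t^{d-1}$. For $\rho\le\alpha$, integration gives
\begin{equation}\label{eq:ang}
\E e^{-c\Nr\min\{\rho\chi^2,\chi\}}\le2^{O(d)}\big((\alpha\rho)^{-(d-1)/2}+\alpha^{-(d-1)}\big)\le2^{O(d)}(\alpha\rho)^{-(d-1)/2}.
\end{equation}
Our choices of radius are guided by the Jeffreys prior of \cite{Yang}.

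For $\Nt\ge2$, take the radius uniform on $[R/2,R]$. The first term of \eqref{eq:D} is at least $c(\rho-\rho')^2/R^3$, so it contributes a factor $O(\sqrt{R/\Nr})$ to the expectation in \eqref{eq:low}. By \eqref{eq:ang}, that expectation is at most $2^{O(d)}\alpha^{-\Nt}R^{1-\Nt}$.

For $\Nt=1$, take the logarithm of the radius uniform on $[\ln\frac12,\ln R]$. Then $v=\rho^{-1/2}$ has density $2/(v\ln 2R)$, and \eqref{eq:ang} is $O(v/\sqrt{\Nr})$. By symmetry it suffices to integrate over $\rho\le\rho'$. The expectation in \eqref{eq:low} is at most
\[
\frac{O(1)}{\sqrt{\Nr}\,\ln2R}\int_{\R}e^{-c\Nr(v-v')^2}dv=\frac{O(1)}{\Nr\ln 2R}.
\]
In both cases $\E C\ge\log(\alpha^{\Nt}V(R))-O(\Nt)$.
\end{IEEEproof}

For $\Nt\ge2$ and $P\ge1$, the result reads
\[
\E C=\Nt\log\alpha+(\Nt-1)\log\min\{\sqrt P,\alpha\}+O(\Nt).
\]
The capacity thus saturates at an SNR of order $(\Nr/\Nt)^2$. The proof also shows that transmitter channel knowledge is worth only $O(\Nt)$ bits on average.

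\subsection{Capacity at Infinite SNR}

At infinite SNR, the error $O(\Nt)$ can be made exponentially small.

\begin{proposition}\label{prop:inf}
For $\Nt\ge2$, $\;\log K\le\E\Cb\le\log K+O(0.95^{\Nt})$.
\end{proposition}
\begin{IEEEproof}
Only the upper bound remains to be proved. For $0\le R_1<R_2$,
\[
S(\R^d)\le S(\|\bx\|\le R_1)+S^*(R_1,R_2)+S(\|\bx\|\ge R_2).
\]
Let $\Lambda$ be a large absolute constant. If $\alpha\ge\Lambda$, take $R_1=\alpha/\Lambda$. By Lemma~\ref{lem:three}(a) and \eqref{eq:K}, the first term has mean at most $2^{O(d)}\Lambda^{1-\Nt}K$. Since $\Nt-1\ge\Nt/2$, this is at most $2^{-\Nt}K$ for a suitable $\Lambda$. If $\alpha<\Lambda$, take $R_1=0$. The first term is then $1\le2^{-d}K$.

Take $R_2=\alpha\cdot0.9^{-\Nt/2}$. Parts (b) and (c) of Lemma~\ref{lem:three} give
\[
\E S(\R^d)\le K\big(1+2^{-\Nt}+(b_\Lambda+d^3)\,0.9^{\Nt/2}\big).
\]
Since $\sqrt{0.9}<0.95$, the claim follows from $\E\Cb\le\log\E S(\R^d)$.
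\end{IEEEproof}

Because $\Cb\ge\log K$ almost surely, Markov's inequality shows that the excess over $\log K$ is exponentially small outside a set of channels of exponentially small probability.

\section{Conclusion}

We determined the largest and smallest infinite SNR capacity of one-bit MIMO channels in general position, up to absolute constants. We also found the average Rayleigh capacity at every SNR within a constant per transmit antenna.

Three conclusions follow. First, counting noiseless sign patterns can underestimate the limit of the capacity by about $\log(\Nr/\Nt)$ bits. Second, with one transmit antenna the count misses an unbounded term for every channel in general position. Third, for Rayleigh channels with many transmit antennas the count is accurate for all $\Nr$.

We have not determined the capacity of an individual matrix that lies between the two extremes. A formula for $C(\bH,P)$ that holds for every $\bH$ and $P$, with an error depending only on $\Nt$, remains open.

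\appendices
\section{Two Gaussian Estimates}

Let $\mb J$ denote multiplication by $\sqrt{-1}$ on $\R^n$, and put $s=\Nt-1$. Up to the order of its columns, a Rayleigh channel has $\bA=[\mb g,\mb J\mb g,\bB]$ with $\bB=[\mb b_1,\mb J\mb b_1,\dots,\mb b_s,\mb J\mb b_s]$. The vectors $\mb g,\mb b_1,\dots,\mb b_s$ are independent and standard normal. The law of $\bH$ is invariant under unitary maps of the input.

\begin{lemma}\label{lem:det}
If $\mb M$ is positive semidefinite with eigenvalues $\boldsymbol\mu$, then $\E\det(\bB^T\mb M\bB)\le4^ss!\,(s+1)!\,\Sigma_{2s}(\boldsymbol\mu)$.
\end{lemma}
\begin{IEEEproof}
Diagonalize $\mb M$ and apply the Cauchy--Binet formula. It suffices to bound $\E\det(\mb U^T\bB)^2$ for $\mb U$ with $2s$ orthonormal columns. The columns of $\mb U^T\bB$ form independent pairs, and each column is standard normal. Project each pair onto the orthogonal complement of the earlier pairs. Unless the determinant vanishes, these complements have dimensions $k=2s,2s-2,\dots,2$. The absolute determinant is the product of the areas spanned by the projected pairs. By the Cauchy--Schwarz inequality, each squared area has conditional mean at most $\E(\chi_k^2)^2=k(k+2)$. The product of these numbers is $4^ss!\,(s+1)!$.
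\end{IEEEproof}

Put $\psi_0=2\Phi$, $\psi_1=2\Phi\sqrt\kappa=2\sqrt{\phi\,(\phi+t\Phi)}$ and $\bar\rho=\max\{\rho,1\}$.

\begin{lemma}\label{lem:env}
Let $0<\delta\le1/20$, $\Gamma\ge0$, $|\Delta|\le\delta(|t|+3\Gamma)$ and $\omega=e^{-t^2/40+\Gamma^2/8}$. Then, for $k=0,1$,
\[
\Delta^2\xi(t)e^{(|t|+1)|\Delta|}=O(\delta^2\omega),\qquad |\psi_k(t+\Delta)-\psi_k(t)|=O(\delta\omega),\qquad \psi_1(t)=O(\omega).
\]
Suppose that $\Gamma$ is the norm of a standard normal vector of dimension at most $4$ whose first two entries are $g_1,g_2$. If $\omega_i$ corresponds to $t_i=\rho g_i$, then $\E\omega_i=O(1/\bar\rho)$ and $\E\omega_1\omega_2=O(1/\bar\rho^2)$.
\end{lemma}
\begin{IEEEproof}
We have $(|t|+1)|\Delta|\le t^2/8+3\Gamma^2/40+(|t|+3\Gamma)/20$, so the first bound follows from \eqref{eq:mills}. Since $2\psi_1'/\psi_1=-t+1/(\lambda+t)$, \eqref{eq:mills} also shows that $\psi_1$, $\psi_0'$ and $\psi_1'$ are $O(e^{-t^2/8})$. Every $t'$ between $t$ and $t+\Delta$ satisfies $t'^2\ge t^2/4-9\delta^2\Gamma^2$. The mean value theorem gives the second bound. The expectations factor into one-dimensional Gaussian integrals.
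\end{IEEEproof}

\section{Weak Inputs: Proof of Lemma \ref{lem:three}(a)}

For a unit vector $\mb e$ and $\delta\le1/20$, define the box
\begin{equation}\label{eq:box}
\cB=\{(\rho+u)\mb e+\mb w:\ |u|\le\delta\bar\rho,\ \|\mb w\|\le\delta\}.
\end{equation}
A $\frac12$-net of the unit sphere yields a set $\mathcal V$ of at most $2\cdot5^d$ vectors $\pm\delta\bar\rho\,\mb e+\mb w$, with $\|\mb w\|\le2\delta$, whose convex hull contains $\cB-\rho\mb e$. Put $t_i=\rho\,\ba_i^T\mb e$, and put $\Delta_i=\ba_i^T\mb v$ for $\mb v\in\mathcal V$. Then
\begin{align*}
S(\cB)&\overset{(a)}\le\sum_{\mb v\in\mathcal V}\prod_i\sum_{r=\pm1}\Phi(rt_i)\,e^{r\lambda(rt_i)\Delta_i}\\
&\overset{(b)}\le\sum_{\mb v\in\mathcal V}\prod_i\Big(1+\Delta_i^2\xi(t_i)e^{(|t_i|+1)|\Delta_i|}\Big).
\end{align*}
In (a) we bound the concave function $\ln p(\br|\cdot)$ by its tangent plane at $\rho\mb e$. In (b) we use $e^u\le1+u+u^2e^{|u|}$ and \eqref{eq:mills}, together with the fact that $r\lambda(rt)$ has mean $0$ and variance $\xi(t)$ under $\Phi(rt)$.

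Fix $\mb v$ and an antenna. Let $\Gamma$ be the norm of the projection of its row of $\sqrt2\bH$ onto a complex subspace of dimension at most two that contains $\mb e$ and $\mb w$. Both of its bits satisfy $|\Delta_i|\le\delta(|t_i|+3\Gamma)$. By Lemma~\ref{lem:env}, the product of their two factors has mean $1+O(\delta^2/\bar\rho)$. The antennas are independent, so
\[
\E S(\cB)\le2\cdot5^d\exp\big(O(\delta^2\Nr/\bar\rho)\big).
\]

Let shell $0$ be the unit ball, and let shell $j\ge1$ be $\{2^{j-1}\le\|\bx\|\le2^j\}$. For $0\le j\le\lceil\log R\rceil$, take $\delta=\frac1{40}\sqrt{2^j/\alpha}<\frac1{20}$. Use radii in shell $j$ with spacing $\delta2^{j-1}$, and directions from a $\delta2^{-j}$-net of the sphere. The resulting boxes cover the shell, and their number is at most
\[
2^{O(d)}\delta^{-1}(2^j/\delta)^{d-1}=2^{O(d)}\alpha^{\Nt}2^{j(\Nt-1)} .
\]
Each of them has $\E S(\cB)\le2^{O(d)}$. Summing over $j$ proves the claim.

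\section{Strong Inputs: Proof of Lemma \ref{lem:three}(b)}

We apply \eqref{eq:cells}. Almost surely $\bA$ is in general position and no $d+1$ of the affine hyperplanes meet.

An unbounded cell with label $\br$ has a direction $\mb u\ne\mb 0$ with $r_i\ba_i^T\mb u\ge0$ for all $i$. The rows for which equality holds are linearly independent, so a perturbation of $\mb u$ makes all the inequalities strict. Hence there are at most $K$ unbounded cells.

A bounded cell that meets $\{\|\bx\|\ge R\}$ has a farthest vertex $\mb v$, and $\|\mb v\|\ge R$. This vertex is the unique maximizer of $\mb v^T\bx$ on the closed cell. Of the $2^d$ cells around $\mb v$, at most one has this property. It therefore suffices to count the vertices of norm at least $R$.

For $|\cI|=d$, the vertex $-\bA_\cI^{-1}\mb z_\cI$ has density $\E\big[|\det\bA_\cI|\prod_{i\in\cI}\phi(\ba_i^T\bx)\big]$ at $\bx$. By invariance we may take $\bA\bx=\rho\mb g$ with $\rho=\|\bx\|$. We have
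\[
|\det\bA_\cI|\le\|\mb g_\cI\|\,\|(\mb J\mb g)_\cI\|\,\det(\bB_\cI^T\bB_\cI)^{1/2}.
\]
By Lemma~\ref{lem:det}, the last factor has mean at most $2^ss!\,\big(\Nt\binom d2\big)^{1/2}$. The weight $\prod_{i\in\cI}\phi(\rho g_i)$ has mean at most $(2\pi)^{-\Nt}\rho^{-d}$. After normalization, it changes the variance of $g_i$ to $1/(1+\rho^2)$ for $i\in\cI$. Under the new law, $\E\|\mb g_\cI\|\|(\mb J\mb g)_\cI\|\le d/\rho$.

The sphere of radius $\rho$ has area $2\pi^{\Nt}\rho^{d-1}/s!$. The norm of the vertex therefore has density at most $d\big(\Nt\binom d2\big)^{1/2}\rho^{-2}\le d^3\rho^{-2}$, and it exceeds $R$ with probability at most $d^3/R$. There are $\binom nd\le\alpha K$ vertices, which proves the claim.

\section{Intermediate Inputs: Proof of Lemma \ref{lem:three}(c)}

We use a computation of Kac--Rice type. For other applications of this method to generalized linear models, see \cite{Maillard}. The substitution in Step 1 is also used in \cite{Drmota2}.

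\emph{Step 1: an identity at the maximizer.} Multiplying rows of $\bH$ by powers of $\sqrt{-1}$ preserves its law and permutes the outputs transitively. So $\E S^*$ is $2^n$ times the mean contribution of the all-plus output. Put $\mb t=\bA\bx$, $f(\bx)=-\sum_i\ln\Phi(t_i)$, $\lambda_i=\lambda(t_i)$ and $\kappa_i=\kappa(t_i)$. Then
\[
\nabla f=-\bA^T\bl,\qquad \nabla^2f=\bA^T\diag(\bk)\bA\succ0 .
\]
At a minimizer of $f$ we have $\sum_i\lambda_it_i=-\bx^T\nabla f=0$. Since $\kappa_i=\lambda_i^2+\lambda_it_i$, this gives
\begin{equation}\label{eq:key}
\|\bl\|^2=\sum_i\kappa_i .
\end{equation}
Fix $0<\eta<1$. Let $\Omega$ be the open set where $R_1<\|\bx\|<R_2$ and $\|\bl\|^2>(1-\eta)\sum_i\kappa_i$. By \eqref{eq:key}, it contains any minimizer that lies in the annulus. Let $q_\epsilon$ be the $\mathcal N(\mb 0,\epsilon^2\mb I)$ density in the appropriate dimension. The substitution $\mb v=\nabla f(\bx)$ and Fatou's lemma give
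\begin{equation}\label{eq:KR}
\E S^*\le\liminf_{\epsilon\to0}\int_{\R^d}\E\big[1_\Omega\,2^ne^{-f}q_\epsilon(\nabla f)\det\nabla^2f\big]\,d\bx .
\end{equation}

\emph{Step 2: reduction to one transmit antenna.} The expectation in \eqref{eq:KR} depends only on $\|\bx\|$. We may therefore evaluate it at $\bx=(\zeta,0,\dots,0)$ with $\zeta\in\mathbb C$, and replace $d\bx$ by $(\pi^s/s!)|\zeta|^{2s}d\zeta$. Then $\mb t=\zeta\mb g$ is independent of $\bB$. Let $f_1(\zeta)$ be the restriction of $f$ to this plane. We have $q_\epsilon(\nabla f)=q_\epsilon(\nabla f_1)\,q_\epsilon(\bB^T\bl)$, and Fischer's inequality \cite{Horn} gives
\[
\det\nabla^2f\le\det\nabla^2f_1\cdot\det\big(\bB^T\diag(\bk)\bB\big).
\]

Given $\mb g$, the entries of $\bB^T\bl$ are independent $\mathcal N(0,\|\bl\|^2)$ variables. Hence $\E_{\bB}\,q_\epsilon(\bB^T\bl)\le(2\pi\|\bl\|^2)^{-s}$. Reweighting by $q_\epsilon(\bB^T\bl)$ only lowers the variance of each $\mb b_j$ in the plane spanned by $\bl$ and $\mb J\bl$. The reweighted matrix is thus distributed as $\mb T\bB$, where $\mb T$ is a symmetric contraction that commutes with $\mb J$. The ordered eigenvalues of $\mb T\diag(\bk)\mb T$ are at most those of $\diag(\bk)$. Lemma~\ref{lem:det} now gives
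\[
\frac{\pi^s}{s!}\,\E_{\bB}\big[q_\epsilon(\bB^T\bl)\det(\bB^T\diag(\bk)\bB)\big]\le2^s(s+1)!\,\frac{\Sigma_{2s}(\bk)}{\|\bl\|^{2s}} .
\]
On $\Omega$, the inequality of the arithmetic and geometric means shows that, whenever $|\cI|=2s$,
\[
\|\bl\|^{2s}\ge(1-\eta)^s(2s)^s\prod_{i\in\cI}\sqrt{\kappa_i}.
\]
Moreover, $\int q_\epsilon(\nabla f_1)\det\nabla^2f_1\,d\zeta\le1$, because $\nabla f_1$ is injective. We bound the remaining factors by their supremum over $\zeta$ and let $\eta\to0$. This yields
\begin{equation}\label{eq:simo}
\E S^*\le\frac{(s+1)!}{s^s}\sum_{|\cI|=2s}\E\sup_{R_1<|\zeta|<R_2}|\zeta|^{2s}\prod_{i\in\cI}\psi_1(t_i)\prod_{i\notin\cI}\psi_0(t_i).
\end{equation}

\emph{Step 3: a scalar integral.} Let $g,g'$ be independent standard normal variables. Then $\phi(t)+t\Phi(t)=\E(t+g')_+$, and $\sqrt\phi$ is $(8\pi)^{1/4}$ times the density of $\sqrt2g$. By Jensen's inequality,
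\[
\int\psi_1\le2(8\pi)^{1/4}\big(\E(\sqrt2g+g')_+\big)^{1/2}=2\cdot12^{1/4}.
\]
It follows that, for every $\rho\ge0$,
\begin{equation}\label{eq:theta}
\E\psi_0(\rho g)=1,\qquad \rho\,\E\psi_1(\rho g)\le\phi(0)\int\psi_1\le\theta,\qquad\text{where }\theta^2=\frac{4\sqrt3}\pi<0.82\,e .
\end{equation}

\emph{Step 4: the supremum.} Fix $\delta\le1/20$. As in Appendix B, the annulus in $\mathbb C$ is covered by $O(R_2/\delta^2)$ planar boxes \eqref{eq:box} with $R_1\le\rho\le R_2$. Each has $\Nr/\bar\rho\le\Lambda\Nt$. By rotation invariance we may take $\mb e=1$. On the box, $|\zeta|\le\rho+2\delta\bar\rho$ and $t_i=\rho g_i+\Delta_i$. Here $|\Delta_i|\le\delta(|\rho g_i|+2\Gamma)$, where $\Gamma$ is the modulus of the antenna's entry of $\mb g$.

Consider an antenna with $k\in\{0,1,2\}$ of its two bits in $\cI$. By Lemma~\ref{lem:env}, the supremum over the box of the product of its two factors has mean at most
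\[
\big(\E\psi_1(\rho g)\big)^k+O\big(\delta\,\bar\rho^{\,-\max\{k,1\}}\big).
\]
For $k=0$, this is $1+O(\delta/\bar\rho)$. For $k\ge1$, we multiply by $k$ of the $2s$ factors $|\zeta|$. By \eqref{eq:theta} and $\E\psi_1(\rho g)=O(1/\bar\rho)$, the result is at most $(\theta+O(\delta))^k$. The antennas are independent, so \eqref{eq:simo} gives
\[
\E S^*\le O\Big(\frac{R_2}{\delta^2}\Big)\frac{(s+1)!}{s^s}\binom n{d-2}\big(\theta+O(\delta)\big)^{2s}e^{O(\delta\Lambda\Nt)} .
\]
Finally, $(s+1)!/s^s=O(s^{3/2}e^{-s})$ and $\binom n{d-2}\le\Nt K/\alpha$. Since $\theta^2/e<0.82$, a sufficiently small $\delta$, depending only on $\Lambda$, proves the claim.

\end{document}
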